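\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=3.4cm,right=3.4cm,top=4cm,bottom=4cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\sub}{\operatorname{Sub}}
\newcommand{\fix}{\mathrm{Fix}}
\newcommand{\env}{\mathrm{Env}}
\newcommand{\A}{\mathcal{A}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Extremely proximal actions and lattices in products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Le Boudec's theorem on product decompositions of locally compact groups containing a lattice whose Furstenberg uniformly recurrent subgroup comes from an extremely proximal action. The proof rests on commutation, compactness and Poincar\'e recurrence, and uses neither boundary theory nor the structure theory of locally compact groups. It also shows that the amenability hypotheses can be dropped: it is enough that the lattice has a faithful, minimal, extremely proximal action that is not topologically free.
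\end{abstract}

\maketitle

\section{Introduction}

This article is about the constraints that a countable group $\Gamma$ puts on a locally compact group $G$ in which it is a lattice. Furman \cite{Fur} studied these constraints for lattices in semi-simple Lie groups, and Bader--Furman--Sauer \cite{BFS} for a wide class of groups defined by algebraic conditions. Le Boudec \cite{LB} considered a class defined by dynamical conditions, and proved that $G$ then cannot split as a product of two non-compact groups. Our purpose is to give a short proof of his theorem, in a stronger form.

\subsection*{The groups under consideration}

Let $\Gamma$ act by homeomorphisms on a compact space $Z$. The action is \textbf{extremely proximal} \cite{Gla} if for every closed $C \subsetneq Z$ there is a point of $Z$ all of whose neighbourhoods contain a translate of $C$. We write $E$ for the normal subgroup of $\Gamma$ generated by the elements that fix pointwise a non-empty open subset of $Z$. For a faithful action, $E \neq 1$ means that the action is not topologically free.

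A \textbf{uniformly recurrent subgroup} (URS) of $\Gamma$ is a minimal closed conjugation-invariant subset of the space $\sub(\Gamma)$ of subgroups \cite{GW}. Its \textbf{envelope} is the subgroup generated by its members. Each minimal action on a compact space has a stabilizer URS, whose envelope is the group $E$ above (see \S\ref{subsec-env}). Among the URS's of $\Gamma$ made of amenable subgroups there is a largest one, the \textbf{Furstenberg URS} $\A_\Gamma$ \cite{LBMB}.

\subsection*{Results}

The following is Theorem 1.1 of \cite{LB}.

\begin{thm}[Le Boudec] \label{thm-LB}
Let the countable group $\Gamma$ be a lattice in a locally compact group $G$. Suppose that $\A_\Gamma$ is the stabilizer URS of a faithful, minimal and extremely proximal action of $\Gamma$ on a compact space.
\begin{enumerate}[label=(\alph*)]
\item If $\env(\A_\Gamma)$ is finitely generated and $\Gamma/\env(\A_\Gamma)$ is amenable, then every direct decomposition $G = G_1 \times G_2$ has a compact factor.
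\item If the index and the abelianization of $\env(\A_\Gamma)$ are both finite, and $G \to G_1 \times G_2$ is a continuous homomorphism with dense image to a product of locally compact groups, then $G_1$ or $G_2$ is compact.
\end{enumerate}
\end{thm}

We will obtain it from a statement in which amenability does not appear.

\begin{thm} \label{thm-main}
Let $\Gamma$ be a group with a faithful, minimal and extremely proximal action on a compact space, such that $E \neq 1$. Suppose that $\Gamma$ is a lattice in a locally compact group $G$, and let $\varphi\colon G \to G_1 \times G_2$ be a continuous homomorphism with dense image to a product of locally compact groups. Then the non-trivial subgroup $[E,E]$ has trivial image in one of the factors. That factor is compact in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item \label{item-fg} $E$ is finitely generated and $\varphi$ is an isomorphism of topological groups;
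\item \label{item-fi} $[E,E]$ has finite index in $\Gamma$.
\end{enumerate}
\end{thm}

Some comments are in order.

\begin{enumerate}[itemsep=1.2ex, leftmargin=0.7cm, label=\arabic*)]
\item Nothing is assumed about the point stabilizers, and case \ref{item-fg} puts no condition on $\Gamma/E$. For example, both cases apply to Thompson's simple group $V$ acting on the Cantor set. Theorem \ref{thm-LB} does not apply to $V$, because $\A_V$ is trivial \cite{LBMB}.

\item It is asked in \cite[\S 1]{LB} whether a group for which $\A_\Gamma$ is not a point can be a lattice in a product of two non-discrete groups, with injective and dense projections. By the first assertion of Theorem \ref{thm-main}, this is impossible when $\A_\Gamma$ comes from a faithful extremely proximal action, whatever the size of its envelope. We do not settle the general question.

\item The proof in \cite{LB} first shows that one factor is amenable. That step uses a gap property for URS's, disjointness of boundaries, and Furstenberg's theorem on restricting boundaries to lattices. Compactness of the factor is then reached through the solution of Hilbert's fifth problem, a non-linearity result and, for (a), a study of elliptic radicals. None of this is needed here. In particular Theorem 1.2 of \cite{LB}, on the boundaries and normal subgroups of $G$, is neither used nor reproved.
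\end{enumerate}

\subsection*{Outline of proofs and organization}

Suppose that both maps $\Gamma \to G_i$ are injective, and let $\Lambda_i \subset \Gamma$ be the preimage of a small identity neighbourhood of $G_i$. We show that the set $\Lambda_1 \Lambda_2 \Lambda_1$ is both large and small. It is large because, by recurrence, it contains a positive power of every element of $\Gamma$ (Lemma \ref{lem-rec}). It is small because it keeps a given point $z$ inside a proper closed subset of $Z$ (Proposition \ref{prop-key}). These two facts are incompatible, since some element of $\Gamma$ moves $z$ out of that subset and never brings it back.

Section \ref{sec-prelim} contains the recurrence lemma, Section \ref{sec-ep} the dynamical statements, and Section \ref{sec-proofs} the proofs of the two theorems. Apart from Baire's theorem and the standard facts on invariant measures recalled in \S\ref{subsec-covol}, everything we need is proved below.

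\section{Preliminaries} \label{sec-prelim}

\subsection{Conventions and terminology}

Compact spaces and topological groups are Hausdorff. As in \cite{LB}, locally compact groups are second countable. We write $[a,b] = aba^{-1}b^{-1}$.

Let $\Gamma$ act on $Z$. An element $\gamma$ \textbf{fixes} a set $A \subset Z$ if it fixes each point of $A$, and \textbf{displaces} $A$ if $\gamma A \cap A = \emptyset$. The set $A$ is \textbf{wandering} for $\gamma$ if all $\gamma^k$, $k \geq 1$, displace $A$. We denote by $\Gamma_A$ the subgroup of elements fixing $Z \setminus A$. For a faithful action and disjoint sets $A,B$, the subgroups $\Gamma_A$ and $\Gamma_B$ commute and intersect trivially.

\subsection{Subgroups of finite covolume} \label{subsec-covol}

A closed subgroup $L$ of a locally compact group $G$ has \textbf{finite covolume} if there is a $G$-invariant probability measure on $G/L$. Such a measure is positive on non-empty open sets. We use three standard facts, for which we refer to \cite[Ch.\ I]{Rag}.
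\begin{itemize}[leftmargin=0.7cm]
\item A locally compact group of finite Haar measure is compact.
\item If $\Gamma$ is a lattice in $G$, every open subset of $G$ that injects into $G/\Gamma$ has finite Haar measure.
\item If $L \leq H \leq G$ are closed subgroups and $L$ has finite covolume in $G$, then $L$ has finite covolume in $H$ \cite[Lem.\ 1.6]{Rag}.
\end{itemize}

\begin{lem} \label{lem-push}
Let $\Gamma$ be a lattice in $G$, and $\varphi\colon G \to G'$ a continuous homomorphism with dense image to a locally compact group. Then $L = \overline{\varphi(\Gamma)}$ has finite covolume in $G'$.
\end{lem}

\begin{proof}
Push the invariant probability measure forward by $G/\Gamma \to G'/L$. The stabilizer of the resulting measure is closed and contains $\varphi(G)$, so it is $G'$.
\end{proof}

The next lemma is an application of the recurrence property of lattices known as Selberg's property (S) \cite{Bor}.

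\begin{lem} \label{lem-rec}
Let $\Gamma$ be a lattice in $G$, and $\varphi\colon G \to G_1 \times G_2$ a continuous homomorphism with dense image to a product of locally compact groups. Write $\varphi|_\Gamma = (\rho_1,\rho_2)$. Let $W_i$ be an identity neighbourhood in $G_i$, and $\Lambda_i = \rho_i^{-1}(W_i)$. Then for every $f \in \Gamma$ there is $k \geq 1$ such that $f^k \in \Lambda_1 \Lambda_2 \Lambda_1$.
\end{lem}

\begin{proof}
Put $H_1 = \overline{\rho_1(\Gamma)}$. By Lemma \ref{lem-push} and the third fact above, $L = \overline{\varphi(\Gamma)}$ has finite covolume in $H = H_1 \times G_2$. Choose symmetric open identity neighbourhoods $O_1$ of $H_1$ and $O_2$ of $G_2$ with $O_1 \subset W_1$ and $O_2^2 \subset W_2$. Set $O = O_1 \times O_2$ and $t = (\rho_1(f),1) \in H$.

The images in $H/L$ of the sets $t^n O$, $n \geq 0$, have the same positive measure, so two of them meet. Hence for some $k \geq 1$ the open set $O t^k O$ meets $L$, and therefore meets $\varphi(\Gamma)$. This gives $\gamma \in \Lambda_2$ such that $\rho_1(\gamma) \in O_1 \rho_1(f^k) O_1$. The open subset
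\[ \{ h \in O_1 \, : \, \rho_1(\gamma)\, h\, \rho_1(f^{-k}) \in O_1 \} \]
of $H_1$ is thus non-empty, so it contains $\rho_1(v)$ for some $v \in \Gamma$. Both $v$ and $u = (\gamma v f^{-k})^{-1}$ belong to $\Lambda_1$, and $f^k = u \gamma v$.
\end{proof}

\subsection{Envelopes} \label{subsec-env}

Let $\Gamma$ be a countable group acting minimally on a compact space $Z$. Let $Z_0$ be the set of continuity points of the stabilizer map from $Z$ to $\sub(\Gamma) \subset \{0,1\}^\Gamma$. The \textbf{stabilizer URS} $\mathcal{S}_\Gamma(Z)$ is the closure of the image of $Z_0$ \cite{GW}. The following observation, also made in \cite[\S 3.2]{LB}, is all we need to know about it.

\begin{lem} \label{lem-env}
The envelope of $\mathcal{S}_\Gamma(Z)$ is $E$.
\end{lem}

\begin{proof}
The set $Z_0$ is the complement of the union of the boundaries of the closed sets $\fix(\gamma)$, $\gamma \in \Gamma$, so it is dense by Baire's theorem. Containing $\gamma$ is an open condition in $\sub(\Gamma)$. So $\gamma$ lies in a member of $\mathcal{S}_\Gamma(Z)$ if and only if $\fix(\gamma)$ meets $Z_0$, which happens if and only if $\fix(\gamma)$ has non-empty interior.
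\end{proof}

\section{Extremely proximal actions} \label{sec-ep}

Throughout this section $\Gamma$ acts faithfully, minimally and extremely proximally on a compact space $Z$, and $E \neq 1$. Minimality and extreme proximality together give:
\begin{equation} \tag{$\ast$} \label{eq-star}
\text{for all closed sets $C,D \subsetneq Z$, there is $\gamma \in \Gamma$ with $\gamma C \cap D = \emptyset$.}
\end{equation}
In other words, every proper closed set can be moved into every non-empty open set.

\subsection{Normal subgroups}

The three lemmas of this paragraph are essentially known, see \cite[\S 4]{LB}. Commutator arguments of this kind go back to Higman \cite{Hig} and Epstein \cite{Eps}.

\begin{lem} \label{lem-centr}
The centralizer of $E$ in $\Gamma$ is trivial, and $\Gamma_U$ is non-abelian for every non-empty open set $U$.
\end{lem}

\begin{proof}
Let $a \neq 1$ fix a non-empty open set $A$. Conjugating $a$ by an element that moves $Z \setminus A$ into $U$, we see that $\Gamma_U \neq 1$ for every non-empty open $U$.

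Any $\gamma \neq 1$ displaces a non-empty open set $V$. Take $b \neq 1$ in $\Gamma_V$. Then $b$ fixes $\gamma V$, so $b \in E$. Also $\gamma b \gamma^{-1} \in \Gamma_{\gamma V}$, so $\gamma b \gamma^{-1} \neq b$. This proves the first assertion. If $\gamma \in \Gamma_U$ then $V \subset U$ and $b \in \Gamma_U$, which proves the second.
\end{proof}

\begin{lem} \label{lem-normal}
Every non-trivial normal subgroup $N$ of $\Gamma$ satisfies \eqref{eq-star} and contains $[E,E]$.
\end{lem}

\begin{proof}
Some element of $N$ displaces a non-empty open set. By \eqref{eq-star} and normality, every proper closed set is then displaced by an element of $N$. Let $C,D \subsetneq Z$ be closed. If $C \cup D \neq Z$, an element of $N$ displacing $C \cup D$ moves $C$ off $D$. If $C \cup D = Z$, take $n,n' \in N$ displacing $C$ and $D$ respectively. Then $nC \subset D$, so $n'nC \cap D = \emptyset$. Hence $N$ satisfies \eqref{eq-star}.

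Now let $a \in \Gamma_C$ and $b \in \Gamma_D$, and take $n \in N$ with $nC \cap D = \emptyset$. Then $nan^{-1}$ commutes with $b$. So the generators of $E$ commute pairwise modulo $N$.
\end{proof}

\begin{lem} \label{lem-wander}
Every closed set $C \subsetneq Z$ is wandering for some element of $E$.
\end{lem}

\begin{proof}
Since $\Gamma_{Z \setminus C} \neq 1$, the open set $Z \setminus C$ has at least two points, so it contains disjoint non-empty open sets $U,V$. Lemma \ref{lem-normal} provides $f \in E$ with $f(Z \setminus U) \subset V$. As $C$ and $V$ both lie in $Z \setminus U$, we get $f^k C \subset V$ for all $k \geq 1$.
\end{proof}

\subsection{Embeddings into locally compact groups}

In this paragraph $\Gamma$ is a subgroup of a locally compact group $H$. It need not be closed, and no relation is assumed between the topology of $H$ and the action on $Z$.

The following lemma is a topological counterpart of an argument used for commensurated subgroups by Le Boudec--Wesolek \cite{LBW} and in \cite[\S 4]{LB}.

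\begin{lem} \label{lem-displace}
For every non-empty open set $U \subset Z$, there is an identity neighbourhood $W$ in $H$ such that no element of $\Gamma \cap W$ displaces $U$.
\end{lem}

\begin{proof}
Take non-commuting $a,b \in \Gamma_U$, and let $W = \{h \in H : [hah^{-1},b] \neq 1\}$. This set is open and contains $1$. If $\gamma$ displaces $U$, then $\gamma a \gamma^{-1}$ commutes with $b$, so $\gamma \notin W$.
\end{proof}

The next proposition is the main step. The closest earlier work is that of Caprace--Le Boudec \cite{CLB} on dense homomorphisms from finitely generated groups with a micro-supported action to totally disconnected groups. They show for instance that the action of a finitely generated alternating full group extends continuously to its Schlichting completions. Our conclusion is much weaker than continuity, but it requires neither finite generation nor total disconnectedness. The idea of playing subgroups that fix an open set against compact generation is inspired by their work, and the covering in Step 2 adapts the usual proof that a dense subgroup of a compactly generated group contains a finitely generated cocompact subgroup.

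\begin{prop} \label{prop-key}
For every closed set $C \subsetneq Z$, there is an identity neighbourhood $W$ in $H$ such that $(\Gamma \cap W)\, C$ is not dense in $Z$.
\end{prop}

\begin{proof}
Suppose that $C$ is a counter-example. Every non-empty open set $V$ contains a translate $\gamma C$, and $(\Gamma \cap W) \gamma C = \gamma (\Gamma \cap \gamma^{-1} W \gamma) C$. So $(\Gamma \cap W) V$ is dense in $Z$ for every such $V$ and every identity neighbourhood $W$.

\smallskip

\emph{Step 1. For every $e \in E$, every neighbourhood $P$ of $e$ in $H$ and every non-empty open $V \subset Z$, some element of $E \cap P$ fixes a non-empty open subset of $V$.}

Assume first that $e$ fixes a non-empty open set $A$. The set $W = \{h \in H : h^{-1} e h \in P\}$ is an identity neighbourhood, so there is $u \in \Gamma \cap W$ with $uV \cap A \neq \emptyset$. Then $u^{-1} e u$ lies in $E \cap P$ and fixes $V \cap u^{-1}A$.

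In general $e = e_1 \cdots e_m$, where each $e_j$ fixes a non-empty open set. Choose neighbourhoods $P_j$ of $e_j$ with $P_1 \cdots P_m \subset P$. The first case gives successively non-empty open sets $V \supset V_1 \supset \dots \supset V_m$ and elements $e_j' \in E \cap P_j$ fixing $V_j$. The product $e_1' \cdots e_m'$ lies in $E \cap P$ and fixes $V_m$.

\smallskip

\emph{Step 2.} By Lemma \ref{lem-wander}, applied to a proper closed set with non-empty interior, some $f \in E$ has a non-empty wandering open set $\Omega$. Let $K$ be a compact identity neighbourhood in $H$, and $O$ a symmetric open identity neighbourhood with $O^2 \subset K$. Put $B = E \cap K$. Since $fB$ is relatively compact, there are $a_1,\dots,a_r \in fB \subset E$ such that $fB \subset \bigcup_j O a_j$. Applying Step 1 $r$ times, to a decreasing sequence of open subsets of $\Omega$, we obtain elements $a_j' \in E \cap O a_j$ that all fix the same non-empty open set $U \subset \Omega$. We then have
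\[ fB \subset K a_1' \cup \dots \cup K a_r'. \]
So for every $b \in B$, one of the elements $f b\, (a_j')^{-1}$ belongs to $B$, and this element coincides with $fb$ on $U$. Starting from $b_0 = 1$, we get by induction elements $b_n \in B$ such that $b_n$ coincides with $f^n$ on $U$.

The sets $b_n U = f^n U$ are pairwise disjoint, so $b_m^{-1} b_n$ displaces $U$ whenever $m \neq n$. But the sequence $(b_n)$ lies in the compact set $K$, so every identity neighbourhood contains some $b_m^{-1} b_n$ with $m \neq n$. This contradicts Lemma \ref{lem-displace}.
\end{proof}

\section{The proofs of Theorems \ref{thm-LB} and \ref{thm-main}} \label{sec-proofs}

\subsection{The proof of Theorem \ref{thm-main}}

Let $Z$ be the space on which $\Gamma$ acts, and write $\varphi|_\Gamma = (\rho_1,\rho_2)$. The group $[E,E]$ is non-trivial by Lemma \ref{lem-centr}.

Suppose that $\rho_1$ and $\rho_2$ are both injective, and fix $z \in Z$. We apply Proposition \ref{prop-key} three times, viewing $\Gamma$ as a subgroup of $G_1$, then of $G_2$, then of $G_1$ again. This gives identity neighbourhoods $W_1,W_1'$ in $G_1$ and $W_2$ in $G_2$, and closed sets $C_1,C_2,C_3 \subsetneq Z$, such that
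\[ \rho_1^{-1}(W_1)\, z \subset C_1, \qquad \rho_2^{-1}(W_2)\, C_1 \subset C_2, \qquad \rho_1^{-1}(W_1')\, C_2 \subset C_3. \]
With $\Lambda_1 = \rho_1^{-1}(W_1 \cap W_1')$ and $\Lambda_2 = \rho_2^{-1}(W_2)$, we have $z \in \Lambda_1 \Lambda_2 \Lambda_1 z \subset C_3$. By Lemma \ref{lem-wander}, $C_3$ is wandering for some $f \in \Gamma$. By Lemma \ref{lem-rec}, $f^k \in \Lambda_1 \Lambda_2 \Lambda_1$ for some $k \geq 1$. Then $f^k z \in f^k C_3 \cap C_3$, which is a contradiction.

So one of the two maps, say $\rho_2$, is not injective, and $\rho_2([E,E]) = 1$ by Lemma \ref{lem-normal}. It remains to see that $G_2$ is compact in the two stated cases.

\smallskip

\emph{Case \ref{item-fg}.} We identify $G$ with $G_1 \times G_2$, so that $[E,E] \leq G_1 \times 1$. Since $\Gamma$ is discrete, there is an identity neighbourhood $W_0$ in $G_1$ with $\Gamma \cap (W_0 \times 1) = 1$. Let $S$ be a finite generating set of $E$. By continuity there is an identity neighbourhood $W$ in $G_1$ such that
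\[ [[h,\rho_1(s)],\rho_1(s')] \in W_0 \qquad \text{for all $h \in W$ and $s,s' \in S$.} \]
Let $\gamma \in \Gamma \cap (W \times G_2)$ and $s,s' \in S$. As $E$ is normal in $\Gamma$, the element $[[\gamma,s],s']$ lies in $[E,E]$. Hence it lies in $W_0 \times 1$, and is trivial. So $[\gamma,s]$ centralizes $E$, and is trivial by Lemma \ref{lem-centr}. So $\gamma$ centralizes $E$, and is trivial as well.

We have shown that $\Gamma \cap (W \times G_2) = 1$. If $O$ is an open identity neighbourhood in $G_1$ with $O^{-1}O \subset W$, then $O \times G_2$ injects into $G/\Gamma$, and so has finite Haar measure. Therefore $G_2$ has finite Haar measure, and is compact.

\smallskip

\emph{Case \ref{item-fi}.} Here $\rho_2(\Gamma)$ is finite. It has finite covolume in $G_2$ by Lemma \ref{lem-push}, applied to the map $G \to G_2$. Again $G_2$ has finite Haar measure, and is compact. \qed

\subsection{The proof of Theorem \ref{thm-LB}}

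By Lemma \ref{lem-env} we have $\env(\A_\Gamma) = E$. If $E \neq 1$, statements (a) and (b) follow from the corresponding cases of Theorem \ref{thm-main}.

If $E = 1$, either hypothesis makes $\Gamma$ amenable. Its largest amenable URS is then $\{\Gamma\}$, so $\Gamma = E = 1$. Hence $G$ is compact, and so is every group in which $G$ has a dense continuous homomorphic image. \qed

\end{document}
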